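# Cone Proofs as Substitution Instances of the Binary Value Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Grigoriev, Hirsch and Tzameret proved two kinds of results about the *binary value principle* (BVP), the equation $1+\sum_{i=1}^n2^{i-1}x_i=0$ in boolean variables. It is conditionally hard for the Ideal Proof System (IPS), and short refutations of it are exactly what IPS needs to simulate the semi-algebraic Cone Proof System (CPS) with polynomial syntactic length. We give short, self-contained proofs of both.

**Conditional IPS lower bounds:** The bounds under the Shub–Smale hypothesis and under the $\tau$-conjecture follow from one divisibility lemma.

**Algebraic vs. semi-algebraic proofs:** Our main contribution is a new proof of the simulation. The known proof verifies circuits for binary arithmetic inside IPS. We show that a conic circuit, with its equational axioms set to zero, is *identically* a binary combination of boolean-valued polynomials with small circuits. No arithmetic is then left for IPS to verify, and the simulation is a single substitution. The theorem also becomes stronger: it uses one refutation of the plain BVP, even over $\mathbb Q$, and the overhead is additive.

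## 1 Introduction

This work concerns the cost of replacing reasoning with inequalities by reasoning with equations. An algebraic refutation finds a nonzero constant in the ideal generated by the axioms. A semi-algebraic refutation may also use the facts that squares are nonnegative and that sums and products preserve nonnegativity. Alekseev, Grigoriev, Hirsch and Tzameret [AGHT] showed that, when proofs are written as circuits, a single subset-sum equation accounts for this extra power. Their proof develops a good deal of binary arithmetic inside the algebraic proof system. We show that this development can be avoided.

### 1.1 Background

A refutation in the Ideal Proof System of Grochow and Pitassi [GP] is an algebraic circuit that witnesses ideal membership. A refutation in the Cone Proof System of [AGHT] is a circuit that builds a negative constant from axioms, squares and nonnegative constants. The *syntactic length* of a circuit is an upper bound on the bit length of its values, computed gate by gate. Section 2 has the definitions. Throughout, proofs are constant-free and include the boolean axioms.

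For a positive integer $M$, let $\mathrm{BVP}_{n,M}$ be the equation
$$M+x_1+2x_2+\dots+2^{n-1}x_n=0,$$
and let $\mathrm{BVP}_n=\mathrm{BVP}_{n,1}$.

### 1.2 Our Results and Techniques

#### 1.2.1 Lower Bounds

Theorem 3.2 reproves the two conditional lower bounds of [AGHT]. The idea is theirs: the denominator of a refutation is divisible by every value that the refuted polynomial takes on the cube. We only shorten the argument.

#### 1.2.2 Algebraic versus Semi-Algebraic Proofs

**Theorem** (Theorem 5.1, part 1). *Let $K$ be $\mathbb Z$ or $\mathbb Q$. Suppose a system of equations $\mathcal F$ has a $\mathrm{CPS}_K$ refutation of size $s$ whose syntactic length, with the axioms substituted in, is at most $t$. If $\mathrm{BVP}_t$ has an $\mathrm{IPS}_K$ refutation of size $r$, then $\mathcal F$ has one of size $r+O(st^2)$.*

This implies the simulation theorem of [AGHT, Theorem 6.1]. That theorem assumes size-$r$ refutations over $\mathbb Q$ of $\mathrm{BVP}_{t,M}$ for every $M$ with a circuit of size $O(s)$, and concludes with size $\mathrm{poly}(s,t,r)$. The characterization of when IPS simulates CPS follows in Corollary 5.2.

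*Proof idea.* Let the CPS refutation derive $-M$. Replace its equational axioms by $0$ and call the result $D$. Subtracting the original circuit from $D$ gives an IPS proof of $D+M=0$.

We write each gate of $D$ as an unordered sum of terms $\pm2^jb$, with $b$ a boolean-valued polynomial. Such sums are added by concatenation and multiplied by expansion. A full adder replaces three terms having equal coefficients by two terms, which keeps the sums short. Squares can be written with positive coefficients because $(a-c)(b-c)$ is boolean whenever $a,b,c$ are.

Each step is an identity in $\mathbb Z[\bar x]$, and we end with
$$D+M=1+\sum_{i<t}2^ib_i .$$
So the equation that IPS has already proved is a substitution instance of $\mathrm{BVP}_t$.

### 1.3 Conclusions

The proof in [AGHT, Sections 5 and 6] defines two's complement circuits for addition, absolute value, unsigned product and signed product. It constructs IPS proofs of their correctness, and then IPS proofs that the sign bits of axioms, squares, sums and products vanish. This requires reasoning by cases inside IPS, and it invokes BVP for each equational axiom and again at the end.

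None of these derivations is needed here. Besides the subtraction above, IPS proves only the equations $b^2-b=0$, and BVP is invoked once.

### 1.4 Relation to Other Work

**Bit arithmetic in proofs.** The plan of writing a conic circuit in binary and substituting the bits into BVP is from [AGHT], as is the way we clear denominators. Impagliazzo, Mouli and Pitassi [IMP] independently used bit arithmetic for effective simulations of weaker semi-algebraic systems.

The closest later work is by Alekseev and Hirsch [AH]. They carry the simulation over to polynomial calculus with extension variables, a setting we do not treat, and they retain the arithmetic circuits and correctness proofs of [AGHT]. They represent boolean and extension axioms by the zero circuit, a device we apply to all equations.

Lemma 4.1 is standard (cf. [GH]). Counting the prime factors of the final constant, as in Theorem 3.2(3), is due to Alekseev [Ale].

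**Adders.** Compressing a weighted sum of bits with full adders goes back to Wallace [Wal] and Dadda [Dad]; see also [ES]. The linear relation between the inputs and outputs of a full adder is used in algebraic verification of multipliers [RBK]. Removing negative terms by complementation is familiar from [BW]. Lemma 4.2 includes the classical fact that $2^d-1$ has only one binary expansion with digits $0,1,2$. Our contribution is to combine these tools with Lemma 4.3 into an exact representation of conic circuits.

## 2 Preliminaries

### 2.1 Algebraic Circuits

A *$\mathbb Z$-circuit* has leaves labelled by variables or by $0,1,-1$, and gates $+$ and $\times$ with two inputs, which may coincide. Its size is its number of nodes, and $\tau(p)$ is the least size of a $\mathbb Z$-circuit computing $p$. We call all nodes gates and identify them with the polynomials they compute. A gate is *constant* if no variable occurs below it. A *squaring gate* multiplies a gate by itself.

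A *$\mathbb Q$-circuit* may also divide by constant gates of nonzero value. Each of its gates $g$ has a *numerator* $P_g$ and a *denominator* $Q_g$:

| $g$ | leaf | $h+k$ | $h\cdot k$ | $h/k$ |
|---|---|---|---|---|
| $P_g$ | $g$ | $Q_kP_h+Q_hP_k$ | $P_hP_k$ | $Q_kP_h$ |
| $Q_g$ | $1$ | $Q_hQ_k$ | $Q_hQ_k$ | $Q_hP_k$ |

The denominator of a division-free subcircuit is $1$ and is omitted as a factor. By induction, $Q_g$ is a nonzero constant and $P_g=Q_g\cdot g$. One $\mathbb Z$-circuit of linear size computes all the $P_g$ and $Q_g$. The same applies over $\mathbb Q(\xi)$, where the indeterminate $\xi$ is allowed as a constant leaf and the denominators lie in $\mathbb Z[\xi]$.

The *syntactic length* $\ell$ of a gate in a $\mathbb Z$-circuit is the number of bits allotted to it in [AGHT]. It is $1$ or $2$ at a leaf, and
$$\ell(h+k)=\max(\ell(h),\ell(k))+1,\qquad \ell(hk)=2\max(\ell(h),\ell(k))+3.$$
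(The smaller value $\ell(hk)=\ell(h)+\ell(k)+3$ used in [AH] works equally well below.) The syntactic length of a $\mathbb Q$-circuit is that of the numerator of its output. By induction, every gate of a $\mathbb Z$-circuit satisfies
$$|g(\bar a)|\le 2^{\ell(g)-1}\quad\text{for all 0-1 assignments }\bar a. \tag{1}$$

### 2.2 The $\tau$-Conjecture and the Shub–Smale Hypothesis

Both statements are from [SS]. The *Shub–Smale hypothesis* says that no sequence of nonzero integers $c_m$ satisfies $\tau(c_m\,m!)\le(\log m)^{O(1)}$. The *$\tau$-conjecture* says that, for an absolute constant $c$, a nonzero $p\in\mathbb Z[\xi]$ has at most $(1+\tau(p))^c$ integer roots.

### 2.3 Algebraic Proofs

Let $\mathcal F$ be a system of equations $f_j(\bar x)=0$, and write $\bar x^2-\bar x$ for the list of polynomials $x_i^2-x_i$. An *IPS proof* of $p$ from $\mathcal F$ is a circuit $R(\bar x,\bar y,\bar z)$ satisfying the polynomial identities
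$$R(\bar x,\bar0,\bar0)=0,\qquad R(\bar x,\mathcal F,\bar x^2-\bar x)=p .$$
A *refutation* is a proof of $1$ over a field, and a proof of any nonzero integer over $\mathbb Z$.

### 2.4 Semi-Algebraic Proofs

Let $C$ be a circuit in $\bar x$ and in *placeholder* variables, one for each of the axioms
$$x_i\ge0,\qquad 1-x_i\ge0,\qquad \pm f_j\ge0,\qquad \pm(x_i^2-x_i)\ge0 .$$
Write $C[\bar y,\bar z]$ for the circuit in which these placeholders are replaced by $x_i$, $1-x_i$, $\pm y_j$ and $\pm z_i$, respectively.

A gate is *conic* if it is a placeholder, a constant gate of nonnegative value, a squaring gate, or a gate with two conic inputs. A circuit is conic if its output is. A *CPS refutation* of $\mathcal F$ is a conic circuit $C$ with
$$C[\mathcal F,\bar x^2-\bar x]=-M,$$
where $M=1$ over $\mathbb Q$, and $M$ is any positive integer over $\mathbb Z$.

In [AGHT], every path to the output from an $x_i$ or a negative leaf must meet a squaring gate. Such a circuit is conic in our sense, since otherwise we could descend from the output through non-conic gates to a leaf $x_i$ or $-1$. We also accept any circuit for a nonnegative constant, as [AGHT] do when they refute $\mathrm{BVP}_{t,M}$.

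## 3 Conditional IPS Lower Bounds

**Lemma 3.1.** *Let $A$ be $\mathbb Z$ or $\mathbb Z[\xi]$, and let $f\in A[\bar x]$. If $P\in A[\bar x,y,\bar z]$ is an IPS proof of $N\in A$ from $f=0$, then $f(\bar a)$ divides $N$ in $A$ for every $\bar a\in\{0,1\}^n$.*

*Proof.* The polynomial $P(\bar a,y,\bar0)\in A[y]$ has no constant term and takes the value $N$ at $y=f(\bar a)$. ∎

**Theorem 3.2.**

1. *Under the Shub–Smale hypothesis, $\mathrm{BVP}_n$ has no $\mathrm{IPS}_{\mathbb Q}$ refutations of size $\mathrm{poly}(n)$.*
2. *Under the $\tau$-conjecture, IPS refutations of $\xi+\sum_{i=1}^n2^{i-1}x_i=0$ over $\mathbb Q(\xi)$ have size $2^{\Omega(n)}$.*
3. *Unconditionally, IPS refutations of $\mathrm{BVP}_n$ over $\mathbb Z$ or $\mathbb Q$ have syntactic length $\Omega(2^n/n)$.*

*Proof.* Take a refutation of size $r$ over $\mathbb Q$ or $\mathbb Q(\xi)$. Its numerator $P$ is an IPS proof of its denominator $N\neq0$, and $\tau(N)=O(r)$. Apply Lemma 3.1.

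(1) Each of $1,\dots,2^n$ divides $N$. Multiplying, $m!$ divides $N^{2^n}$ for every $m\le2^n$. Repeated squaring gives $\tau(N^{2^n})=O(r+n)$. If $r=\mathrm{poly}(n)$, taking $n=\lceil\log_2m\rceil$ contradicts the hypothesis.

(2) The polynomial $N(\xi)$ has the roots $0,-1,\dots,-(2^n-1)$, so $2^n\le(1+O(r))^c$.

(3) Over $\mathbb Z$, let $P$ be the refutation itself and $N$ the integer it proves. Over either ring, $N=P(\bar0,1,\bar0)$, so $|N|\le2^{\ell(P)-1}$ by inequality (1). But $N$ is divisible by all primes up to $2^n$, and by Chebyshev's estimate there are $\Omega(2^n/n)$ of them. ∎

Part 2 covers in particular the refutations linear in $y,\bar z$, for which it is stated in [AGHT].

## 4 Writing Conic Circuits as Sums of Bits

Every rewriting step in this section is an identity in $\mathbb Z[\bar x]$. We never reduce modulo the boolean axioms.

### 4.1 Bits and Bit Sums

A *bit program* is a list of polynomials, called *bits*. Each is $0$, $1$, a variable $x_i$, or the result of applying one of the following operations to earlier bits $a,b,c$:
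$$1-a,\qquad (a-c)(b-c),\qquad \mathrm{maj}=ab+bc+ca-2abc,\qquad \mathrm{xor}=a+b+c-2\,\mathrm{maj}.$$
All four map $\{0,1\}^3$ into $\{0,1\}$. The second equals $ab$ when $c=0$ and $(1-a)(1-b)$ when $c=1$. In particular, a product of two bits is available as a bit.

**Lemma 4.1** (bits are provably boolean). *For a bit program with $m$ entries, there is a $\mathbb Z$-circuit of size $O(m)$ that computes each entry $b$, together with a polynomial $E_b(\bar x,\bar z)$ satisfying*
$$E_b(\bar x,\bar0)=0,\qquad E_b(\bar x,\bar x^2-\bar x)=b^2-b .$$

*Proof.* Let $\varphi$ be one of the four operations. Divide $\varphi^2-\varphi$ by the monic polynomials $a^2-a$, $b^2-b$ and $c^2-c$. The remainder is multilinear and vanishes on $\{0,1\}^3$, so it is zero. Hence
$$\varphi^2-\varphi=q_1(a^2-a)+q_2(b^2-b)+q_3(c^2-c)$$
for fixed $q_1,q_2,q_3\in\mathbb Z[a,b,c]$. Put $E_0=E_1=0$, $E_{x_i}=z_i$ and $E_{\varphi(a,b,c)}=q_1E_a+q_2E_b+q_3E_c$. Each entry costs $O(1)$ new gates. ∎

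A *bit sum* is a formal sum of terms $w\cdot b$, where $b$ is a bit and $w=\pm2^j$ with $j\ge0$. Its *weight* is the sum of $|w|$ over all terms, including those whose bit is $0$. It is *positive* if every $w$ is positive. The binary expansion of an integer $\alpha$ is a bit sum of weight $|\alpha|$, with terms $\pm2^j\cdot1$.

All constructions below extend one common bit program. Their *cost* is the number of entries they append.

**Lemma 4.2** (compression). *Let $u$ be a bit sum with $m$ terms and weight less than $2^d$. At cost $O(m+d)$:*

1. *$u$ can be rewritten with at most $4d$ terms, preserving its weight and, if it is positive, its positivity;*
2. *if $u$ is positive, it can be rewritten as $\sum_{i<d}2^ib_i$.*

*Proof.* While three terms have the same coefficient $w$, apply the identity
$$wa+wb+wc=w\cdot\mathrm{xor}(a,b,c)+2w\cdot\mathrm{maj}(a,b,c).$$
A step costs two bits, lowers the number of terms by one, and preserves weight and positivity. At the end each coefficient $\pm2^j$ occurs at most twice, and $j<d$ by the bound on the weight. This proves part 1.

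For part 2, first append at most $d$ terms $2^j\cdot0$ to make the weight exactly $2^d-1$, and then run the same process. If the coefficient $2^j$ occurs $m_j$ times at the end, then
$$\sum_{j<d}m_j2^j=2^d-1,\qquad m_j\in\{0,1,2\}.$$
Parity forces $m_0=1$. Subtracting $1$, halving and repeating gives $m_j=1$ for all $j<d$. ∎

**Lemma 4.3** (squares). *Let $u$ be a bit sum with $m$ terms and weight less than $2^d$, where $d\ge1$. At cost $O(m+d^2)$, the polynomial $u^2$ can be written as a positive bit sum with $(d+1)^2$ terms and weight $4^d$.*

*Proof.* Let $V$ be the weight of the negative terms of $u$. Replace each term $-2^jb$ by $2^j(1-b)$, which adds $V$ to the polynomial. Then append the binary expansion of $2^d-V$. The result is a positive bit sum for $u+2^d$ of weight less than $2^{d+1}$, so Lemma 4.2(2) gives
$$u+2^d=\sum_{i\le d}2^ib_i .$$
Put $\sigma=1-b_d$. Since $2^d=1+\sum_{i<d}2^i$,
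$$u=\sum_{i<d}2^ib_i-2^d\sigma=(0-\sigma)+\sum_{i<d}2^i(b_i-\sigma).$$
Square the right-hand side and expand. Each of the $(d+1)^2$ terms is a power of two times a bit of the form $(a-\sigma)(b-\sigma)$, and the coefficients add up to $4^d$. ∎

### 4.2 The Main Lemma

Assign a positive integer $W(g)$ to each gate of a $\mathbb Z$-circuit. A variable gets $1$, and a constant gate of value $\alpha$ gets $\max(1,|\alpha|)$. For the remaining gates, put
$$W(h+k)=W(h)+W(k),\qquad W(h\cdot k)=W(h)W(k),\qquad W(h\cdot h)=4W(h)^2,$$
where the middle rule applies to products that are not squaring gates. Let $W(C)$ be the number assigned to the output.

**Lemma 4.4** (main lemma). *Let $C$ be a conic $\mathbb Z$-circuit of size $s$ with $W(C)<2^t$. At cost $O(st^2)$, the polynomial $C[\bar0,\bar0]$ can be written as a positive bit sum with at most $4t$ terms and weight at most $W(C)$.*

*Proof.* Regard the constant gates as leaves, and discard gates that no longer lead to the output. Then $W$ does not decrease along edges, so $W(g)<2^t$ for every gate $g$.

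In topological order, we write each $g[\bar0,\bar0]$ as a bit sum of weight at most $W(g)$, positive if $g$ is conic. After each step we compress it to at most $4t$ terms by Lemma 4.2(1).

*Case 1: $g$ is a variable or a placeholder.* Then $g[\bar0,\bar0]$ is one of the bits $x_i$, $1-x_i$ and $0$. Take it with coefficient $1$.

*Case 2: $g$ is constant.* Take the binary expansion of its value. This value is nonnegative if $g$ is conic.

*Case 3: $g$ is a sum, or a product that is not a squaring gate.* Concatenate the two bit sums, or multiply them out. The weights add or multiply. If $g$ is conic, then so are both inputs, and the result is positive.

*Case 4: $g=h\cdot h$.* Choose $d\le t$ with $W(h)<2^d\le2W(h)$. Lemma 4.3 gives a positive bit sum of weight $4^d\le4W(h)^2=W(g)$.

Each case produces $O(t^2)$ terms, and costs $O(t^2)$ including the compression. ∎

## 5 Algebraic versus Semi-Algebraic Proof Systems

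**Theorem 5.1** (simulation of CPS by IPS). *Let $K$ be $\mathbb Z$ or $\mathbb Q$, let $\mathcal F$ be a system of equations given by $K$-circuits, and let $C$ be a $\mathrm{CPS}_K$ refutation of $\mathcal F$ of size $s$.*

1. *Suppose $C[\mathcal F,\bar x^2-\bar x]$ has syntactic length at most $t$. Then every $\mathrm{IPS}_K$ refutation of $\mathrm{BVP}_t$ of size $r$ yields one of $\mathcal F$ of size $r+O(st^2)$.*
2. *Suppose $K=\mathbb Q$ and only $C$ itself is known to have syntactic length at most $t$. Then the same holds with $\mathrm{BVP}_{t,M}$ in place of $\mathrm{BVP}_t$, for some positive integer $M$ with $\tau(M)=O(s)$.*

Following [AGHT], a star restricts a proof system to families of proofs whose syntactic length is polynomial in their size. Size and length can be measured before or after the axioms are substituted, and we treat both conventions.

**Corollary 5.2** (BVP characterizes the simulation).

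1. *Measure after substitution. For $K=\mathbb Z$ and $K=\mathbb Q$, $\mathrm{IPS}_K$ simulates $\mathrm{CPS}^\star_K$ if and only if $\mathrm{BVP}_t$ has $\mathrm{IPS}_K$ refutations of size $\mathrm{poly}(t)$.*
2. *Measure before substitution. Then $\mathrm{IPS}_{\mathbb Q}$ simulates $\mathrm{CPS}^\star_{\mathbb Q}$ if and only if, for all $M\ge1$, $\mathrm{BVP}_{t,M}$ has $\mathrm{IPS}_{\mathbb Q}$ refutations of size $\mathrm{poly}(t,\tau(M))$.*

*Proof.* ($\Leftarrow$) These are the two parts of Theorem 5.1.

($\Rightarrow$) Let $v_i$ be the placeholder for $x_i$, and $v_0$ the placeholder for $-(M+\sum_i2^{i-1}x_i)$. The conic circuit $v_0+\sum_i2^{i-1}v_i$ derives $-M$. Written by Horner's rule, with doubling done by addition, it has size and syntactic length $O(t)$. For $M=1$ this remains true after substituting the axiom, written in the same way. This gives part 1.

For part 2, divide the output by a smallest $\mathbb Z$-circuit for $M$. This adds $\tau(M)+1$ gates and leaves the numerator, and so the syntactic length, unchanged. ∎

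*Remark.* In [AGHT] the characterization is also stated with IPS starred: $\mathrm{IPS}^\star$ and $\mathrm{CPS}^\star$ are polynomially equivalent if and only if $\mathrm{IPS}^\star$ has the corresponding short refutations of BVP. This holds because both sides are false. By Theorem 3.2(3), $\mathrm{IPS}^\star$ has no polynomial-size refutations of $\mathrm{BVP}_t$, whereas $\mathrm{CPS}^\star$ has the ones just given.

### 5.1 Proof of Theorem 5.1

The simulation itself is the following substitution.

**Proposition 5.3.** *Let $C$ be a conic $\mathbb Z$-circuit of size $s$ with $C[\mathcal F,\bar x^2-\bar x]=-M$, where $\mathcal F$ may have rational coefficients. Suppose the integers $1\le M_0\le M$ satisfy*
$$W(C)+M-M_0<2^t .$$
*If $R$ is an $\mathrm{IPS}_K$ refutation of $\mathrm{BVP}_{t,M_0}$ of size $r$, then $\mathcal F$ has an $\mathrm{IPS}_K$ refutation of size $r+O(st^2)$.*

*Proof.* Append the binary expansion of $M-M_0$ to the bit sum from Lemma 4.4. The result is positive and has weight less than $2^t$. Lemma 4.2(2) therefore gives bits $\bar b=(b_0,\dots,b_{t-1})$, in a program with $O(st^2)$ entries, such that
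$$C[\bar0,\bar0]+M=M_0+\sum_{i<t}2^ib_i. \tag{2}$$
With the polynomials $E_b$ of Lemma 4.1, define
$$\Pi(\bar x,\bar y,\bar z)=R\bigl(\bar b,\;\;C[\bar0,\bar0]-C[\bar y,\bar z],\;\;E_{b_0},\dots,E_{b_{t-1}}\bigr).$$
This circuit has size $r+O(st^2)$, and $\Pi(\bar x,\bar0,\bar0)=R(\bar b,0,\bar0)=0$. By (2),
$$\Pi(\bar x,\mathcal F,\bar x^2-\bar x)=R\Bigl(\bar b,\;M_0+\sum_{i<t}2^ib_i,\;\bar b^2-\bar b\Bigr),$$
which is the nonzero constant proved by $R$. ∎

It remains to clear denominators and to compare $W$ with syntactic length.

*Proof of Theorem 5.1.* Let $C$ derive $-\mu$, where $\mu=1$ if $K=\mathbb Q$.

**Clearing denominators.** For each gate $g$ of $C$, put $M_g=|Q_g|$, and build a gate $g'$ computing $M_g\cdot g$. Leaves are unchanged, and
$$(h+k)'=M_kh'+M_hk',\qquad (hk)'=h'k',\qquad (h/k)'=(\operatorname{sgn}(k)M_k)\cdot h'.$$
Each constant factor here is a denominator up to sign, so we obtain a $\mathbb Z$-circuit $C'$ of size $O(s)$.

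If $g$ is conic, then so is $g'$: squaring gates remain squaring gates, constants keep their signs, and a conic divisor is positive. Thus $C'$ is conic and derives $-M$, where $M=\mu M_o$ and $o$ is the output of $C$. Over $\mathbb Q$ we have $\tau(M)=O(s)$.

**Bounding $W$.** Let $\tilde C$ be the circuit whose syntactic length is at most $t$. It is $C[\mathcal F,\bar x^2-\bar x]$ in part 1 and $C$ in part 2. Let $\tilde P_g$ and $\tilde Q_g$ be the numerator and denominator at $g$ in $\tilde C$.

Leaves of $C$ have denominator $1$, and substitution does not affect divisors. By induction, $Q_g$ divides $\tilde Q_g$. Inequality (1) then gives $M_g\le2^{\ell(\tilde Q_g)-1}$. We claim that
$$W(g')\le2^{\ell(\tilde P_g)-1}.$$

For a variable or placeholder, $W(g')=1$. For a constant gate, $g'=\pm\tilde P_g$ and (1) applies. Otherwise $g'$ and $\tilde P_g$ are formed from corresponding inputs by the same additions and multiplications. The only exception is a factor omitted in $\tilde P_g$, which corresponds to a factor $\pm1$ in $g'$ and does not change $W$.

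If two inputs have $W\le2^{\ell_1-1}$ and $W\le2^{\ell_2-1}$, then their sum has $W\le2^{\max(\ell_1,\ell_2)}$, and their product has $W\le2^{\ell_1+\ell_2}$, even if it is a square. The claim follows by induction, and so $W(C')\le2^{t-1}$.

**Conclusion.** For part 2, apply Proposition 5.3 to $C'$ with $M_0=M$.

In part 1, $\tilde C$ computes $-\mu$, so $\tilde P_o=-\mu\tilde Q_o$. By (1),
$$M=\mu M_o\le|\tilde P_o|\le2^{t-1}.$$
Hence $W(C')+M-1<2^t$, and Proposition 5.3 applies to $C'$ with $M_0=1$. ∎
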